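\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\R}{\mathbb R}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{}^\frown}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Johnson-Lindenstrauss spaces of trees]{On the classification of\\ Johnson-Lindenstrauss spaces of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

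\begin{abstract}
The branches of a tree $T\sub\omega^{<\omega}$ determine a compact space $K_T$ and Banach spaces $\JL_p(T)$, $1<p\le\infty$. We prove that for each $p$ the nonseparable spaces $\JL_p(T)$ form exactly four isomorphism classes, and we compute the least distortion of an embedding between any two of these spaces. We also determine when two compacta $K_T$ are homeomorphic and when one maps onto the other, and we distinguish the function spaces of the Avil\'es--Todorcevic compacta obtained by splitting branches. This answers the three problems posed by Avil\'es, Plebanek and S\'aenz.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cA$ be an almost disjoint family on a countable set $N$. This means that the members of $\cA$ are infinite subsets of $N$, no two of which share infinitely many points. We study three objects built from $\cA$.

\begin{itemize}
\item The locally compact space $\psi(\cA)=N\cup\cA$. The points of $N$ are isolated, and for $A\in\cA$ the set $A\cup\{A\}$ is open and is a sequence converging to the point $A$.
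\item Its one-point compactification $K_\cA=\psi(\cA)\cup\{\infty\}$.
\item For $1<p\le\infty$, the real Banach space $\JL_p(\cA)$ of those $f\in C(K_\cA)$ for which $f(\infty)=0$ and
\[ \|f\|=\max\big\{\|f\|_\infty,\ \|f|_\cA\|_{\ell_p(\cA)}\big\}<\infty. \]
\end{itemize}

With this convention $\JL_\infty(\cA)$ is a hyperplane of $C(K_\cA)$, and it is isomorphic to $C(K_\cA)$. The Banach spaces go back to Johnson and Lindenstrauss \cite{JL}; for the topological ones see the survey \cite{Hr}. Families of size $\mathfrak c$ produce $2^{\mathfrak c}$ isomorphism types of spaces $C(K_\cA)$, see \cite{MP09,CC}.

The standard example of an almost disjoint family is the set of branches of a tree $T\sub\omega^{<\omega}$. We denote the resulting spaces by $K_T$ and $\JL_p(T)$. Marciszewski and Pol found continuum many pairwise non-homeomorphic compacta $K_T$ \cite{MP12}. They also separated the function space of $\omega^{<\omega}$ from those of finitely branching trees \cite{MP09}. Recently Avil\'es, Plebanek and S\'aenz \cite{APS} proved the following for $n>m\ge2$. The compactum of $m^{<\omega}$ does not map onto that of $n^{<\omega}$. The spaces $\JL_p(n^{<\omega})$ and $\JL_p(m^{<\omega})$ are isomorphic, but an embedding $U$ of the first into the second has distortion
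\begin{equation}\label{old}
\|U\|\,\|U^{-1}\|\ge \frac{n^{1-1/p}}{4(m+1)}.
\end{equation}
They deduced that the tree $\Upsilon$, whose nodes of length $k$ have $k+1$ immediate successors, gives a space not isomorphic to $\JL_p(2^{<\omega})$. They asked for a classification of all trees with respect to homeomorphisms, continuous images and isomorphisms, and in particular for the classes of $2^{<\omega}$, $\Upsilon$ and $\omega^{<\omega}$ \cite[Problems 7.1 and 7.2]{APS}.

We give this classification. A tree with uncountably many branches has a \emph{degree} in $\{2,3,\dots,\omega,\omega+1,\omega+2\}$, which records how much branching is needed to cover its branches by countably many subtrees (Definition \ref{degree}). Our main result, Theorem \ref{main}, is that for such trees $T,S$ and every $p\in(1,\infty]$ the least distortion of an embedding of $\JL_p(T)$ into $\JL_p(S)$ is
\[
\begin{cases}
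1 & \text{if }\deg T\le\deg S,\\[2pt]
\left\lceil \dfrac{n+1}{m+1}\right\rceil & \text{if }\deg S=m<n=\deg T<\omega,\\[6pt]
\infty\ \text{(there is no embedding)} & \text{otherwise.}
\end{cases}
\]
So \eqref{old} is replaced by an exact value, which does not depend on $p$. The spaces $\JL_p(T)$ and $\JL_p(S)$ are isomorphic if and only if the degrees are equal or both finite (Theorem \ref{four}). This leaves four classes, three of which contain finitely branching trees. Moreover, $K_S$ maps onto $K_T$ if and only if $\deg T\le\deg S$. The two compacta are homeomorphic if and only if the sets of branches can be cut into countably many closed pieces that match under similarities (Theorem \ref{homeo}). Corollary \ref{special} makes this criterion explicit for the three trees named above.

The same method has two further consequences. Splitting each branch of $m^{<\omega}$ into $m$ parts gives the family $\cA^{[m]}$ of Avil\'es and Todorcevic \cite{AT}. We prove that $C(K_{\cA^{[m]}})$ does not embed into $C(K_{\cA^{[n]}})$ for $n<m$, which answers \cite[Problem 7.5]{APS}. We also show that the isomorphism theorem for small families in \cite[Theorem 6.4]{APS} cannot be proved from Martin's axiom for $\sigma$-centered posets.

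Our lower estimates follow the plan of \cite[Theorem 5.1]{APS}: approximate the images of the branch vectors, fix countably many parameters, and average to find a large coefficient. We run this argument for a $\sigma$-ideal adapted to the degree, and we test the operator on finitely supported functions, which removes the dependence on $p$. The ideals of finite degree are of the kind studied by Newelski and Ros{\l}anowski \cite{NR}. The ideal generated by compact sets was studied by Kechris \cite{Ke}.

Section \ref{s2} is topological, and Section \ref{s3} prepares the tools for operators. Isomorphisms and embeddings are constructed in Section \ref{s4} and shown to be the only possible ones in Section \ref{s5}. Small families are treated in Section \ref{s6}. Section \ref{s7} concerns the families $\cA^{[m]}$ and ends with two questions.

\section{Trees and their compact spaces}\label{s2}

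Elements of $\omega^{<\omega}$ are called nodes, and $\preceq$ is the extension order. A tree is a downward closed set $T$ of nodes, and $[T]\sub\omega^\omega$ is the closed set of its branches. For a node $t$, a point $x\in\omega^\omega$ and a set $X\sub\omega^\omega$ put
\[ [t]=\{x\in\omega^\omega:t\prec x\},\quad B(x)=\{x|l: l\in\omega\},\quad T(X)=\bigcup_{x\in X}B(x).\]
The closure of $X$ is $[T(X)]$. We write $\psi(X)$, $K_X$ and $\JL_p(X)$ for the spaces given by the family $\{B(x):x\in X\}$ on $\omega^{<\omega}$, and we identify the point $B(x)$ of $\psi(X)$ with $x$. Up to finitely many nodes, each compact open subset of $\psi(X)$ is a finite union of sets $B(x)\cup\{x\}$.

\begin{remark}\label{nodes}
Let $X$ be infinite, and let $N$ be a set of nodes such that $B(x)\sm N$ is finite for all $x\in X$. Since $X$ meets infinitely many pairwise disjoint sets $[t]$, there is an infinite antichain in $N$. It is clopen and discrete in $N\cup X$, so adding a countable discrete summand to $N\cup X$ does not change its topological type. In particular $N\cup X$ is homeomorphic to $\psi(X)$; compare \cite[Remark 2.1]{APS}.
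\end{remark}

Thus, for trees with infinitely many branches, we may work with the closed sets $X=[T]$. If $[T]$ is countable, then $K_T$ is a countable compactum, covered by the Mazurkiewicz--Sierpi\'nski classification, and $\JL_p(T)$ is isomorphic to $c_0(T)\oplus\ell_p([T])$ by Sobczyk's theorem (read $c_0$ for $\ell_\infty$). Our interest is in the uncountable case.

\begin{definition}\label{degree}
A set $X\sub\omega^\omega$ is
\begin{itemize}
\item of \emph{type $n$}, where $1\le n<\omega$, if every node has at most $n$ immediate successors in $T(X)$;
\item of \emph{type $\omega$} if it is of type $n$ for some $n<\omega$;
\item of \emph{type $\omega+1$} if $T(X)$ is finitely branching, that is, if $X$ has compact closure.
\end{itemize}
Every set is of \emph{type $\omega+2$}. The \emph{degree} $\deg X$ is the least $\alpha$ such that $X$ is a countable union of sets of type $\alpha$. For a tree, $\deg T=\deg[T]$.
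\end{definition}

Types pass to subsets and to closures. The sets of degree at most $\alpha$ form a $\sigma$-ideal, and degree $1$ means countable. By the Baire category theorem, the sets
\begin{equation}\label{models}
n^\omega,\qquad \Sigma=\{000\dots\}\cup\bigcup_{n\ge2}\{0^n\cat1\cat x:x\in n^\omega\},\qquad [\Upsilon],\qquad \omega^\omega
\end{equation}
have degrees $n$, $\omega$, $\omega+1$ and $\omega+2$, respectively. The next lemma is the usual perfect kernel argument.

\begin{lemma}\label{kernel}
Let $\alpha<\deg X$ and $T_\alpha(X)=\{t:\deg(X\cap[t])>\alpha\}$. This is a nonempty subtree of $T(X)$. Each of its nodes has an extension whose number of immediate successors in $T_\alpha(X)$ is
\begin{enumerate}[(a)]
\item greater than $\alpha$, if $\alpha$ is finite;
\item as large a natural number as we wish, or infinite, if $\alpha=\omega$;
\item infinite, if $\alpha=\omega+1$.
\end{enumerate}
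\end{lemma}

\begin{proof}
The set $X\sm[T_\alpha(X)]$ is the union of the sets $X\cap[s]$ with $s\notin T_\alpha(X)$, so its degree is at most $\alpha$. Hence for $t\in T_\alpha(X)$ the set $[T_\alpha(X)]\cap[t]$ is not of type $\alpha$.
\end{proof}

A \emph{similarity} is a bijection $h$ between subsets of $\omega^\omega$ for which there is an integer $k$ with
\[ |B(h(x))\cap B(h(x'))|=|B(x)\cap B(x')|+k\qquad\text{whenever }x\ne x'.\]
It multiplies the complete metric $2^{-|B(x)\cap B(x')|}$ by a constant. So it extends to the closures and takes closed sets to closed sets. For closed sets $X,Y$ we write $X\approx Y$ if there are countable partitions $X=\bigcup_iX_i$ and $Y=\bigcup_iY_i$ into closed sets such that $X_i$ is similar to $Y_i$ for all $i$. This is an equivalence relation.

A relatively open subset of a closed set is a countable disjoint union of closed sets. Therefore every countable closed cover of a closed set is refined by a countable closed partition.

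Counting nodes along branches to compare the spaces $K_T$ is an idea from \cite{MP12,Po} and \cite[Theorem 2.3]{APS}. It leads to the following criterion.

\begin{theorem}\label{homeo}
Let $X,Y\sub\omega^\omega$ be infinite closed sets. Then $K_X$ and $K_Y$ are homeomorphic if and only if $X\approx Y$.
\end{theorem}

\begin{proof}
Let $h_i:X_i\to Y_i$ be similarities, with constants $k_i$, witnessing $X\approx Y$. For $x\in X_i$ and $l\ge\max(0,-k_i)$ put $\theta_i(x|l)=h_i(x)|(l+k_i)$. The definition of a similarity shows that $\theta_i$ is well defined and injective. Let $N_i$ consist of those $t$ in its domain for which $t\notin T(X_j)$ and $\theta_i(t)\notin T(Y_j)$ for all $j<i$. The sets $N_i$ are pairwise disjoint, and so are the sets $\theta_i[N_i]$. As the pieces are closed, $N_i$ contains almost all of $B(x)$ for each $x\in X_i$, and $\theta_i$ maps $B(x)\cap N_i$ onto almost all of $B(h_i(x))$. Hence the maps $\theta_i$ and $h_i$ combine to a homeomorphism of $\bigcup_iN_i\cup X$ onto $\bigcup_i\theta_i[N_i]\cup Y$. Now apply Remark \ref{nodes}.

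Conversely, let $f:K_X\to K_Y$ be a homeomorphism. It preserves Cantor--Bendixson ranks, so it permutes the nodes and maps $X$ onto $Y$. For $x\in X$ the sets $f[B(x)]$ and $B(f(x))$ differ by finitely many nodes. Thus $X$ is covered by the countably many sets
\[ X_{F,G}=\{x\in X: F\sub B(x),\ G\sub B(f(x)),\ f[B(x)\sm F]=B(f(x))\sm G\},\]
where $F,G$ are finite sets of nodes. For distinct $x,x'\in X_{F,G}$ we have
\[ |B(x)\cap B(x')|-|F|=|B(f(x))\cap B(f(x'))|-|G|,\]
so $f$ is a similarity on $X_{F,G}$. If $x_j\in X_{F,G}$ converge to $x$ in $\omega^\omega$, then $f(x_j)$ converge to some $y\in Y$. Passing to the limit node by node gives $F\sub B(x)$, $G\sub B(y)$ and $f[B(x)\sm F]=B(y)\sm G$. This forces $y=f(x)$, so $X_{F,G}$ is closed. Refining the cover to a closed partition, we get $X\approx Y$.
\end{proof}

For countably many closed sets $X_i$ let $\bigoplus_iX_i=\bigcup_i\{i\cat x:x\in X_i\}$, and let $X^\infty=X\oplus X\oplus\cdots$. Sums respect $\approx$. Write $X\lesssim Y$ if $Y\approx X\oplus A$ for some closed set $A$. This relation is transitive, respects sums, and holds when $X$ is a closed subset of $Y$. Since $X^\infty\approx X\oplus X^\infty$,
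\begin{equation}\label{absorb}
X^\infty\lesssim Y\quad\text{implies}\quad Y\approx X\oplus Y.
\end{equation}

\begin{corollary}\label{special}
Let $R$ be one of the sets $n^\omega$ $(2\le n<\omega)$, $[\Upsilon]$, $\omega^\omega$, and let $X$ be closed. Then $K_X$ is homeomorphic to $K_R$ if and only if
\begin{enumerate}[(i)]
\item $X$ is a countable union of sets similar to subsets of $R$, and
\item some subset of $X$ is similar to $R$.
\end{enumerate}
For $R=n^\omega$ condition (i) says that $\deg X\le n$. For $R=\omega^\omega$ it always holds.
\end{corollary}

\begin{proof}
For $r\in T(R)$ the map $x\mapsto r\cat x$ sends $R$ onto a similar closed set $R_r\sub R\cap[r]$. If $X\approx R$, then (i) is clear. Also, one of the closed pieces of $R$ contains a nonempty set $R\cap[r]$ by the Baire category theorem, and this gives (ii).

Assume (i) and (ii). Take an infinite antichain $(r_i)$ in $T(R)$. The complement of $\bigcup_iR_{r_i}$ in $R$ is the union of the closed set $R\sm\bigcup_i[r_i]$ and a relatively open set. Hence $R^\infty\lesssim R$. By (i), $X\lesssim R^\infty$, so $X^\infty\lesssim R^\infty\lesssim R$. By (ii), $R^\infty\lesssim R\lesssim X$. Two applications of \eqref{absorb} give $X\approx R\oplus X\approx R$.

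For the last sentences, note that the sets of type $n$ are isometric to subsets of $n^\omega$, and that similar images of subsets of $n^\omega$ have degree at most $n$.
\end{proof}

\begin{theorem}\label{retract}
Let $X,Y$ be uncountable closed sets with $\deg X\le\deg Y$. There are continuous maps $e:K_X\to K_Y$ and $\pi:K_Y\to K_X$ with $\pi\circ e=\mathrm{id}$ such that $e$ sends nodes to nodes, $X$ into $Y$ and $\infty$ to $\infty$, while $\pi$ sends $Y\sm e[X]$ to $\infty$.
\end{theorem}

\begin{proof}
Let $\beta=\deg Y$, and partition $X$ into countably many nonempty closed sets $X_i$ of type $\beta$. By Theorem \ref{homeo} and Remark \ref{nodes} we may regard $\psi(X)$ as the topological sum of the spaces $T(X_i)\cup X_i$. We look for maps $e_i:T(X_i)\to T(Y)$ such that
\begin{enumerate}[(i)]
\item the nodes $e_i(\emptyset)$ are pairwise incomparable;
\item for $t\in T(X_i)$, the images of the immediate successors of $t$ extend pairwise different immediate successors of $e_i(t)$.
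\end{enumerate}

Suppose first that $\beta\ne\omega$, so $\beta=\alpha+1$ with $\alpha\ge 1$. By Lemma \ref{kernel} the tree $S=T_\alpha(Y)$ has an infinite antichain. Moreover, for each $t\in T(X_i)$, every node of $S$ has an extension with at least as many immediate successors in $S$ as $t$ has in $T(X_i)$. So the maps $e_i$, with values in $S$, can be defined by recursion on the length of $t$.

If $\beta=\omega$, then by Theorem \ref{homeo} we may assume that $Y=\bigoplus_jY_j$ with each $Y_j$ closed and of type $\omega$. The degrees of the $Y_j$ are finite and unbounded. Choose distinct indices $j(i)$ so that $\deg Y_{j(i)}\ge2$ and $X_i$ is of type $\deg Y_{j(i)}$. The previous case then gives $e_i$ with values above the node $(j(i))$.

Let $e$ be the union of the maps $e_i$, extended by $e(x)=\bigcup_le_i(x|l)$ for $x\in X_i$ and by $e(\infty)=\infty$. Put $I_t=\{e(t)\}$ if $t$ is one of the roots, and $I_t=\{s:e(t')\prec s\preceq e(t)\}$ if $t'$ is the predecessor of $t$. By (i) and (ii) these finite sets are pairwise disjoint. Define $\pi=t$ on $I_t$, $\pi(e(x))=x$ for $x\in X$, and $\pi=\infty$ elsewhere.

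The $\pi$-preimage of a node is finite. The $\pi$-preimage of $B(x)\cup\{x\}$ is $B(e(x))\cup\{e(x)\}$ with finitely many nodes removed. The $e$-preimage of $B(y)\cup\{y\}$ is $B(x)\cup\{x\}$ if $y=e(x)$, and is a finite set of nodes if $y\notin e[X]$. So for both maps the preimages of compact open subsets of the $\psi$-spaces are compact and open, and both maps are continuous.
\end{proof}

\section{Operators on Johnson-Lindenstrauss spaces}\label{s3}

From now on $p\in(1,\infty]$ is fixed. Let $\cA$ be an almost disjoint family on $N$. For $t\in N$ and $A\in\cA$ we denote by $\chi_t$ and $u_A$ the characteristic functions of $\{t\}$ and $A\cup\{A\}$, and we abbreviate $u_{B(x)}$ to $u_x$. These functions have norm one.

A homeomorphism between $\psi$-spaces induces an isometry between the $\JL_p$-spaces that preserves both terms in the definition of the norm. For infinite closed sets $X,Y$, the space $\psi(X\oplus Y)$ is homeomorphic to the topological sum of $\psi(X)$ and $\psi(Y)$. So $\JL_p(X\oplus Y)\simeq\JL_p(X)\oplus\JL_p(Y)$. The next lemma is standard.

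\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item The functions $\chi_t$ and $u_A$ span a dense subspace of $\JL_p(\cA)$.
\item Let $\varphi\in\JL_p(\cA)^*$, and let $\mu$ be the measure on $N$ with $\mu(t)=\varphi(\chi_t)$. Then $\|\mu\|_1\le\|\varphi\|$, and $\varphi(u_A)=\mu(A)$ for all but countably many $A\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $f$ and $\eps>0$, subtract a finite sum of functions $f(A)u_A$ so that the remainder $g$ has $\|g|_\cA\|_{\ell_p}<\eps$. Then $\{|g|\ge\eps\}$ is a compact subset of $N$, so it is finite. Subtracting the restriction of $g$ to it leaves a function of norm at most $\eps$.

(b) Finite sums $\sum\pm\chi_t$ have norm one, which gives the inequality. The functional $\varphi'=\varphi-\mu$ vanishes on all $\chi_t$. Suppose that $|\varphi'(u_A)|\ge\delta>0$ for $k$ different sets $A$. Make them disjoint by removing finite sets, and add their characteristic functions with suitable signs. This gives $k\delta\le\|\varphi'\|k^{1/p}$, so $k$ is bounded in terms of $\delta$.
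\end{proof}

To treat trees and the families $\cA^{[m]}$ together, we use the following notion. Let $Y\sub\omega^\omega$ and $r\ge1$. Divide each $B(y)$, $y\in Y$, into sets $B^0(y),\dots,B^{r-1}(y)$, each infinite or empty. The family $\cB$ of all nonempty pieces is almost disjoint, and we call it an \emph{$r$-splitting over $Y$}. The case $r=1$ is the family of branches. Below, $\R^d$ carries the maximum norm.

\begin{lemma}\label{local}
Let $\cB$ be an $r$-splitting over $Y$, and let $\cY$ be a countable cover of $Y$. Let $\cI$ be a $\sigma$-ideal on a set $P\notin\cI$ that contains the singletons. For $x\in P$ let $g_x=(g^0_x,\dots,g_x^{d-1})\in\JL_p(\cB)^d$. Assume that
\begin{enumerate}
\item[$(*)$] every subset of $P$ outside $\cI$ contains sets $P_1,P_2\notin\cI$ such that the convex hulls of $\{g^0_x:x\in P_1\}$ and $\{g^0_x:x\in P_2\}$ are at distance at least $1$.
\end{enumerate}
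Then for every $\eps\in(0,1/2)$ there are a set $Q\sub P$ outside $\cI$, a node $\sigma$, a set $Y'\in\cY$, a map $y:Q\to Y'\cap[\sigma]$ and vectors $w_0,\dots,w_{r-1}\in\R^d$ such that:
\begin{enumerate}[(a)]
\item all fibers of $y$ belong to $\cI$;
\item for $x\in Q$ and $s\succeq\sigma$, we have $\|g_x(s)-w_j\|<\eps$ if $s\in B^j(y(x))$, and $\|g_x(s)\|<\eps$ if $s\notin B(y(x))$;
\item $\diam\{0,w_0,\dots,w_{r-1}\}\ge1-2\eps$;
\item if $w_j\ne0$, then $B^j(y(x))$ is infinite for all $x\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(a), for each $x\in P$ there is $h_x\in\JL_p(\cB)^d$ with $\|g_x^a-h_x^a\|<\eps$ for $a<d$, which on the nodes has the form
\[ h_x=\xi+\sum_{i<k}\sum_{j<r}w_{i,j}\cdot \mathbf 1_{\{s\in B^j(y_i(x)):\ s\succeq\sigma_i\}}.\]
Here $y_i(x)\in Y$, the nodes $\sigma_i\prec y_i(x)$ are distinct and have a common length $l$, and $\xi$ is a finitely supported $\mathbb Q^d$-valued function on the nodes of length less than $l$. The vectors $w_{i,j}$ are in $\mathbb Q^d$, and $w_{i,j}=0$ if $B^j(y_i(x))$ is empty. Choose also $Y_i\in\cY$ containing $y_i(x)$.

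The data $k,\xi,\sigma_i,w_{i,j},Y_i$ depend on $x$ but range over a countable set. So they are constant on some $Q\notin\cI$. For $i=0,\dots,k-1$ in turn, if the map $y_i$ has a fiber in $Q$ that is outside $\cI$, replace $Q$ by this fiber. Then each $y_i$ is either constant on $Q$ or has all its fibers in $\cI$. Let $J$ be the set of indices of the second kind, and let
\[ M=\max_{i\in J}\diam\{0,w_{i,0},\dots,w_{i,r-1}\},\]
with $M=0$ if $J$ is empty.

Take $P_1,P_2\sub Q$ as in $(*)$. For any $n$ we can choose $x_1,\dots,x_n\in P_1$ and $x_{n+1},\dots,x_{2n}\in P_2$ on which every $y_i$, $i\in J$, is injective. Put
\[ h=\frac1n\sum_{q=1}^{n}h^0_{x_q}-\frac1n\sum_{q=n+1}^{2n}h^0_{x_q}.\]
By $(*)$, $\|h\|\ge1-2\eps$. In $h$ the function $\xi$ and the terms with $i\notin J$ cancel. If $i\in J$ and $s\succeq\sigma_i$, then $h(s)$ is a difference of two convex combinations of $0$ and the initial coordinates of the vectors $w_{i,j}$. Hence $\|h\|_\infty\le M$. On $\cB$ the function $h$ has at most $2nkr$ nonzero values, each of modulus at most $M/n$. Since $p>1$, we get $\|h\|\le M$ for large $n$. Thus $M\ge1-2\eps$.

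Take $i\in J$ at which the maximum is attained, and let $\sigma=\sigma_i$, $Y'=Y_i$, $y=y_i$ and $w_j=w_{i,j}$.
\end{proof}

\section{Trees with isomorphic $\JL_p$-spaces}\label{s4}

\begin{theorem}\label{same}
Let $X,Y$ be uncountable closed sets.
\begin{enumerate}[(a)]
\item If $\deg X\le\deg Y$, then $\JL_p(X)$ is isometric to a $1$-complemented subspace of $\JL_p(Y)$.
\item If $\deg X=\deg Y$, then $\JL_p(X)\simeq\JL_p(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) With the maps of Theorem \ref{retract}, $f\mapsto f\circ\pi$ is an isometric embedding, and $g\mapsto g\circ e$ is a left inverse of norm one.

(b) We use Pe{\l}czy\'nski's decomposition argument. Since $\deg X^\infty=\deg Y$, part (a) gives $\JL_p(Y)\simeq\JL_p(X^\infty)\oplus H$ for some Banach space $H$. As $X^\infty\approx X\oplus X^\infty$, it follows that $\JL_p(Y)\simeq\JL_p(X)\oplus\JL_p(Y)$. By symmetry, this sum is also isomorphic to $\JL_p(X)$.
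\end{proof}

For $n>m\ge2$ put
\[ D(n,m)=\left\lceil\frac{n+1}{m+1}\right\rceil,\qquad\text{so that } 2\le D(n,m)<n.\]
As in \cite[Lemma 4.2]{APS}, we lower the branching of a tree by inserting new nodes and extending functions to them. The saving comes from the fact that a set of successors can be described either directly or through its complement.

\begin{lemma}\label{insert}
Let $n>m\ge2$ and $D=D(n,m)$. There are an uncountable closed set $Z\sub m^\omega$ and operators $E,V:\JL_p(n^\omega)\to\JL_p(Z)$, with $V$ surjective, that preserve the $\ell_p$-norm of the values on the branches and satisfy
\[ \|f\|_\infty\le\|Ef\|_\infty\le D\|f\|_\infty,\qquad \|f\|_\infty\le\|Vf\|_\infty\le(2D+1)\|f\|_\infty.\]
\end{lemma}

\begin{proof}
Since $m+1\le n\le (D-1)+mD$, we can split $n=\{0,\dots,n-1\}$ into nonempty sets $L_0,\dots,L_m$ with $|L_0|\le D-1$ and $|L_i|\le D$. Let $\cL$ consist of
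\begin{itemize}
\item the singletons,
\item the sets $n\sm I$, where $I$ is an initial segment of $L_0$ (possibly $\emptyset$ or $L_0$),
\item the nonempty final segments of $L_1,\dots,L_m$.
\end{itemize}
Any two members of $\cL$ are nested or disjoint. Each member with at least two elements is the union of its maximal proper subsets in $\cL$, and there are at most $m$ of these. Each $L\in\cL$ satisfies $|L|\le D$ or $|n\sm L|\le D-1$.

Let $S$ be the set of pairs $(t,L)$ with $t\in n^{<\omega}$, $L\in\cL$ and $|L|\ge2$. Order it by reverse inclusion of the sets
\[ O(t,L)=\{x\in n^\omega:t\prec x,\ x(|t|)\in L\}.\]
Then $S$ is a tree in which every node has between $2$ and $m$ immediate successors, so we may identify it with $T(Z)$ for a closed set $Z\sub m^\omega$. Its branches are the sets $B'(x)=\{(t,L):x\in O(t,L)\}$, $x\in n^\omega$. Identify $t$ with $(t,n)$ and $x$ with $B'(x)$, and let $N$ be the set of the remaining nodes of $S$. By Remark \ref{nodes} we may take $n^{<\omega}\cup n^\omega$ for $\psi(n^\omega)$ and $N\cup n^{<\omega}\cup n^\omega$ for $\psi(Z)$. The former is a closed subspace of the latter.

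For $f\in\JL_p(n^\omega)$ put $Ef(x)=f(x)$ on the branches, and
\[ Ef(t,L)=\begin{cases}\sum_{j\in L}f(t\cat j)&\text{if }|L|\le D,\\[2pt] f(t)-\sum_{j\in n\sm L}f(t\cat j)&\text{otherwise.}\end{cases}\]
Then $Ef$ extends $f$, and $\|Ef\|_\infty\le D\|f\|_\infty$. The function $E\chi_t$ has finite support, and $Eu_x$ is the characteristic function of $B'(x)\cup\{x\}$. By Lemma \ref{basic}(a), $E$ takes values in $\JL_p(Z)$.

Every $h\in\JL_p(Z)$ can be written uniquely as $h=Ef+(D+1)g$, where $f$ is the restriction of $h$ to $\psi(n^\omega)$ and $g\in c_0(N)$. Here $\|f\|_\infty\le\|h\|_\infty$ and $(D+1)\|g\|_\infty\le\|h\|_\infty+D\|f\|_\infty$, so
\[ \max\{\|f\|_\infty,\|g\|_\infty\}\le\|h\|_\infty\le(2D+1)\max\{\|f\|_\infty,\|g\|_\infty\}.\]
The pair $(f,g)$ is a function on the topological sum of $\psi(n^\omega)$ and $N$, which is homeomorphic to $\psi(n^\omega)$. Let $V(f,g)=h$.
\end{proof}

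\section{The optimal distortion}\label{s5}

The lower estimate holds for arbitrary sets of branches, closed or not.

\begin{theorem}\label{lower}
Let $X,Y\sub\omega^\omega$ be uncountable sets with $\deg X>\deg Y$, and let $U:\JL_p(X)\to\JL_p(Y)$ be an isomorphic embedding. Then both degrees are finite and
\[ \|U\|\,\|U^{-1}\|\ge D(\deg X,\deg Y).\]
\end{theorem}

\begin{proof}
We may assume that $\|U^{-1}\|=1$. Let $\beta=\deg Y$. If $\beta=m$ is finite, fix any finite $n$ with $m<n\le\deg X$ and put $\alpha=n-1$. If $\beta$ is infinite, put $\alpha=\beta$. In both cases $\alpha<\deg X$. Fix $\eps\in(0,1/4)$.

\medskip\noindent\textbf{Step 1: localization.}
For a node $s$ let $\mu_s(t)=U\chi_t(s)$. By Lemma \ref{basic}(b), $\|\mu_s\|_1\le\|U\|$, and there is a co-countable set $P\sub X$ such that
\[ Uu_x(s)=\mu_s(B(x))\qquad\text{for all }x\in P\text{ and all }s.\]
Let $\cI$ be the ideal of subsets of $P$ of degree at most $\alpha$. Let $\cY$ be a countable cover of $Y$ by sets of type $\beta$, and let $g_x=Uu_x$.

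To check $(*)$, take $P'\notin\cI$. Lemma \ref{kernel} gives incomparable nodes $t_1,t_2$ with $P_i=P'\cap[t_i]\notin\cI$. At the node $t_1$, the functions $u_x$ equal $1$ for $x\in P_1$ and $0$ for $x\in P_2$. So their convex hulls are at distance at least $1$, and $U$ does not decrease distances.

Lemma \ref{local} with $r=d=1$ now gives $Q\notin\cI$, a node $\sigma$, a set $Y'$ of type $\beta$, a map $y:Q\to Y'\cap[\sigma]$ with fibers in $\cI$, and a number $c$ with $|c|\ge1-2\eps$. For $x\in Q$ and $s\succeq\sigma$ they satisfy
\begin{equation}\label{approx}
|\mu_s(B(x))-c|<\eps\ \text{ if }s\prec y(x),\qquad |\mu_s(B(x))|<\eps\ \text{ if }s\not\prec y(x).
\end{equation}

\medskip\noindent\textbf{Step 2: the estimate at one node.}
Let $t\in T_\alpha(Q)$, and let $t_j$ be distinct immediate successors of $t$ in $T_\alpha(Q)$. Since $Q\cap[t_j]\notin\cI$, we can choose $x_j\in Q\cap[t_j]$ so that the points $y_j=y(x_j)$ are distinct.

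\medskip\noindent\textsc{Claim.} \emph{If a node $s\succeq\sigma$ is extended by at least $k$ of the points $y_j$, and at least $k-1$ of them do not extend it, then $\|U\|\ge k(1-4\eps)$.}
\medskip

Let $z_1,\dots,z_k$ be distinct points among the $x_j$ with $s\prec y(z_i)$, and let $z'_1,\dots,z'_{k-1}$ be distinct points among them with $s\not\prec y(z_i')$. All these points leave $t$ in different directions. Hence the $k$ sets
\[ B(z_1)\mathbin{\triangle}B(z_1'),\ \dots,\ B(z_{k-1})\mathbin{\triangle}B(z'_{k-1}),\ B(z_k)\]
are pairwise disjoint. By \eqref{approx}, each of them has $|\mu_s|$-measure at least $|c|-2\eps\ge1-4\eps$. The claim follows from $\|\mu_s\|_1\le\|U\|$.

\medskip\noindent\textbf{Step 3: the choice of the node.}
Suppose first that $Y'$ is of finite type $m\ge2$ and that we have $n>m$ points $y_j$. Put $D=D(n,m)$, and let $N(s)$ be the number of the $y_j$ that extend $s$. We have $N(\sigma)=n$ and $2\le n-D+2\le n$. As the $y_j$ are distinct, there is a maximal node $s_0\succeq\sigma$ with $N(s_0)\ge n-D+2$. It has at most $m$ immediate successors in $T(Y')$, so one of them, $s$, satisfies
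\[ N(s)\ge\frac{n-D+2}{m}>D-1.\]
The last inequality is equivalent to $(m+1)(D-1)<n+1$. By maximality, $n-N(s)\ge D-1$. The claim gives
\begin{equation}\label{est}
\|U\|\ge D(n,m)(1-4\eps).
\end{equation}

If $\beta=m$ is finite, Lemma \ref{kernel}(a) provides a node $t$ with $n$ immediate successors in $T_\alpha(Q)$. So \eqref{est} holds for every $\eps$, and $\|U\|\ge D(n,m)$. This holds for every finite $n$ with $m<n\le\deg X$. Hence $\deg X$ is finite and the stated bound holds.

If $\beta=\omega$, then $Y'$ is of some finite type $m\ge2$. By Lemma \ref{kernel}(b), \eqref{est} holds for this $m$ and all $n>m$, which is impossible.

If $\beta=\omega+1$, Lemma \ref{kernel}(c) provides infinitely many points $y_j$. Since $Y'$ has compact closure, we may assume that they converge to a point $z\in[\sigma]$ different from all of them. Each initial segment $s$ of $z$ is extended by infinitely many $y_j$, and the number of $y_j$ not extending $s$ tends to infinity with the length of $s$. The claim then gives $\|U\|\ge k(1-4\eps)$ for all $k$, which is again impossible.
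\end{proof}

\begin{theorem}\label{main}
Let $X,Y$ be uncountable closed sets and $1<p\le\infty$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\deg X\le\deg Y$;
\item $K_X$ is homeomorphic to a retract of $K_Y$;
\item $K_X$ is a continuous image of $K_Y$;
\item $\JL_p(X)$ embeds isometrically into $\JL_p(Y)$.
\end{enumerate}
Suppose that they fail. If $\deg X=n$ and $\deg Y=m$ are finite, then the least distortion of an embedding of $\JL_p(X)$ into $\JL_p(Y)$ is attained and equals $\lceil(n+1)/(m+1)\rceil$. If $\deg X$ is infinite, there is no embedding.
\end{theorem}

\begin{proof}
Condition (i) implies the others by Theorems \ref{retract} and \ref{same}, and (ii) implies (iii). Since $D(n,m)\ge2$ for $n>m$, Theorem \ref{lower} shows that (iv), for any one value of $p$, implies (i).

Let $g:K_Y\to K_X$ be a continuous surjection. Compact subsets of $\psi$-spaces are countable. If $g(\infty)\ne\infty$, then $g(\infty)$ has a countable open neighborhood $O$, and $g^{-1}[K_X\sm O]$ is a compact subset of $\psi(Y)$. Then $K_X$ would be countable. So $g(\infty)=\infty$, and $f\mapsto f\circ g$ embeds $\JL_\infty(X)$ isometrically into $\JL_\infty(Y)$. Thus (iii) implies (i).

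By Theorem \ref{lower}, it remains to find an embedding of distortion $D(n,m)$ when the degrees $n>m$ are finite. Take the composition
\[ \JL_p(X)\longrightarrow\JL_p(n^\omega)\overset{E}{\longrightarrow}\JL_p(Z)\longrightarrow\JL_p(Y),\]
where $E$ comes from Lemma \ref{insert} and the outer maps are the isometries of Theorem \ref{same}(a).
\end{proof}

\begin{theorem}\label{four}
Let $X$ be an uncountable closed set and $1<p\le\infty$. Then $\JL_p(X)$ is isomorphic to exactly one of the spaces
\[ \JL_p(2^\omega),\qquad\JL_p(\Sigma),\qquad\JL_p([\Upsilon]),\qquad\JL_p(\omega^\omega),\]
according to whether $\deg X$ is finite, $\omega$, $\omega+1$ or $\omega+2$. Each of these four spaces is isometric to a $1$-complemented subspace of the next one, and none embeds into an earlier one.
\end{theorem}

\begin{proof}
By Theorem \ref{same}(b), the isomorphism type of $\JL_p(X)$ depends only on $\deg X$, and all degrees are represented in \eqref{models}. For finite $n>2$, Lemma \ref{insert} gives $\JL_p(n^\omega)\simeq\JL_p(Z)$ with $\deg Z=2$; this step is also \cite[Theorem 4.3]{APS}. The rest follows from Theorems \ref{same}(a) and \ref{lower}.
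\end{proof}

The set $\Sigma$ is compact, so the first three classes all contain finitely branching trees. The Banach--Mazur distance $d_{BM}$ between the spaces of the $n$-adic trees is determined up to a factor of $5/2$.

\begin{corollary}\label{bm}
For $n>m\ge2$,
\[ D(n,m)\le d_{BM}\big(\JL_p(n^\omega),\JL_p(m^\omega)\big)\le2D(n,m)+1.\]
\end{corollary}

\begin{proof}
The first inequality is Theorem \ref{lower}. Take $Z$ and $V$ from Lemma \ref{insert}. By Corollary \ref{special}, $n^\omega\approx m^\omega\oplus n^\omega$ and $m^\omega\approx m^\omega\oplus Z$. The operator $\mathrm{id}\oplus V$ gives the second inequality.
\end{proof}

\section{Small families}\label{s6}

Under Martin's axiom, the isomorphism type of $C(K_\cA)$ depends only on $|\cA|$ when $|\cA|<\mathfrak c$ \cite{CC}. By \cite[Theorem 6.4]{APS}, the axiom for $\sigma$-linked posets gives the same conclusion for all the spaces $\JL_p(\cA)$. Theorem \ref{lower} shows that the $\sigma$-centered version is too weak. The preservation argument below is of a kind familiar from work on localization and prediction, see \cite{NR,BS}.

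\begin{theorem}
It is relatively consistent with $\MA(\sigma\text{-centered})+\mathfrak c=\omega_2$ that there are almost disjoint families $\cA,\cB$ of size $\omega_1$ such that $\JL_p(\cA)$ does not embed into $\JL_p(\cB)$ for any $p\in(1,\infty]$.
\end{theorem}

\begin{proof}
Start from a model of the continuum hypothesis, and let $X$ and $Y$ be its Baire space and its Cantor set. Force $\MA(\sigma\text{-centered})+\mathfrak c=\omega_2$ by the usual finite support iteration of $\sigma$-centered posets of length $\omega_2$. A finite support iteration of $\sigma$-centered posets of length less than $\mathfrak c^+$ is $\sigma$-centered \cite{Ta}. So every proper initial part of our iteration is $\sigma$-centered. In the extension $|X|=|Y|=\omega_1$ and $\deg Y=2$. By Theorem \ref{lower} it suffices to show that $\deg X>\omega$ there.

Otherwise $X$ is covered by the branches of countably many boundedly branching trees, and the sequence of these trees appears at an intermediate stage. So there are a poset $\mathbb P=\bigcup_k\mathbb P_k$, with each $\mathbb P_k$ centered, and names $\dot T_{n,i}$ for trees with at most $n$ immediate successors at each node, such that some condition forces $X\sub\bigcup_{n,i}[\dot T_{n,i}]$. In the ground model put
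\[ T_{n,i,k}=\{t:\ q\Vdash t\in\dot T_{n,i}\text{ for some }q\in\mathbb P_k\}.\]
Any $n+1$ conditions in $\mathbb P_k$ have a common extension, so $[T_{n,i,k}]$ is of type $n$. For each $x\in X$, some condition in some $\mathbb P_k$ forces $x\in[\dot T_{n,i}]$ for specific $n,i$, and then $x\in[T_{n,i,k}]$. So in the ground model $\omega^\omega$ is a countable union of nowhere dense sets, a contradiction.
\end{proof}

\section{Split branches and remaining problems}\label{s7}

For $m\ge2$, $x\in m^\omega$ and $a<m$ let $A^a_x=\{t:t\cat a\prec x\}$. The family $\cA^{[m]}$ consists of the infinite sets $A_x^a$. Its compactum has open degree $m+1$ (\cite{AT}, see \cite[Theorem 7.4]{APS}), so different values of $m$ give non-homeomorphic compacta. We show that they also give non-isomorphic Banach spaces.

As in Remark \ref{nodes}, we may regard $\cA^{[m]}$ as a family on $\omega^{<\omega}$. Attaching the finite pieces of each branch to an infinite piece does not change $\psi(\cA^{[m]})$ and turns $\cA^{[m]}$ into an $m$-splitting.

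\begin{theorem}\label{split}
Let $1\le r<m$ and $1<p\le\infty$, and let $\cB$ be any $r$-splitting. Then $\JL_p(\cA^{[m]})$ does not embed into $\JL_p(\cB)$.
\end{theorem}

\begin{proof}
Suppose that $U$ is an embedding with $\|U^{-1}\|=1$. Let $b_0,\dots,b_{m-1}$ be the unit vector basis of $\R^m$. For a node $s$ put $\mu_s(t)=U\chi_t(s)$ and
\[ F_s(x)=\big(\mu_s(A^a_x)\big)_{a<m}=\sum_{l\in\omega}\mu_s(x|l)\,b_{x(l)},\qquad x\in m^\omega.\]
Since $\mu_s$ is summable, $F_s:m^\omega\to\R^m$ is continuous. In this proof $[t]$ stands for $[t]\cap m^\omega$.

\medskip\noindent\textbf{Step 1: some $F_s$ takes at most $m$ values on a cone, up to a small error.}
By Lemma \ref{basic}(b), there is a comeager set $P\sub m^\omega$ such that for $x\in P$ all the sets $A^a_x$ are infinite and $g_x=(Uu_{A^a_x})_{a<m}$ satisfies $g_x(s)=F_s(x)$ for all $s$. Let $\cI$ be the ideal of meager subsets of $P$. A nonmeager set is nonmeager in every open part of some $[t]$. The function $u_{A^0_x}$ takes at $t$ the value $1$ if $x\in[t\cat0]$ and the value $0$ if $x\in[t\cat1]$. So $(*)$ holds.

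Apply Lemma \ref{local}, with the one-element cover, for each $\eps=1/k$, $k\ge3$. By (b) and (d), the resulting vectors $w_j$ have norm at most $\|U\|+1$. Along a subsequence of values of $k$ they converge to vectors $v_j$, $j<r$. The set $W=\{0,v_0,\dots,v_{r-1}\}$ has at most $m$ points and diameter at least $1$. Let $C\sub\R$ be the finite set of all coordinates of points of $W$; it contains $0$. Let $5\delta$ be the least positive number of the form $c_1-c_2+c_3-c_4$ with $c_i\in C$.

Fix $k$ such that $\|w_j-v_j\|+1/k<\delta$ for all $j$, and take the corresponding $Q$, $\sigma$ and $y$. Choose $\tau$ such that $Q$ is nonmeager in every nonempty open subset of $[\tau]$. By (b) and continuity,
\begin{equation}\label{near}
\operatorname{dist}(F_s(x),W)\le\delta\qquad\text{for all }s\succeq\sigma\text{ and }x\in[\tau].
\end{equation}

Pick $j$ with $v_j\ne0$. Then $\|v_j\|\ge5\delta$, so $w_j\ne0$ and the sets $B^j(y(x))$, $x\in Q$, are infinite. Each function $U\chi_t$ is nonzero at only countably many points of $\cB$, and the fibers of $y$ are meager. So there is $x_0\in Q\cap[\tau]$ such that $U\chi_t$ vanishes at the point $B^j(y(x_0))$ for all $t\prec\tau$. Taking a long enough node $s\succeq\sigma$ in $B^j(y(x_0))$, and writing $\mu=\mu_s$ and $F=F_s$, we obtain
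\begin{equation}\label{start}
\sum_{t\prec\tau}|\mu(t)|<\delta,\qquad\|F(x_0)-v_j\|<\delta.
\end{equation}

\medskip\noindent\textbf{Step 2: rounding.}
For $t\in m^{<\omega}$ with $t\succeq\tau$ put $G(t)=\sum_{l<|t|}\mu(t|l)\,b_{t(l)}$. Then
\[ G(t\cat a)=G(t)+\mu(t)b_a.\]
The $a$-th coordinate of $G(t)$ equals the $a$-th coordinate of $F(x)$, where $x$ is $t$ followed by a constant sequence with value different from $a$. By \eqref{near} there is a unique $\widetilde G(t)\in C^m$ within $\delta$ of $G(t)$. By \eqref{start}, $\widetilde G(\tau)=0$.

The vectors $\widetilde G(t\cat a)$ and $\widetilde G(t)$ can differ only in the $a$-th coordinate. The difference there is a difference of two elements of $C$, and it is within $2\delta$ of $\mu(t)$. Two such differences, for two values of $a$, are within $4\delta$ of each other, so they are equal by the choice of $\delta$. Hence there is a number $\lambda(t)$ with
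\[ \widetilde G(t\cat a)=\widetilde G(t)+\lambda(t)b_a\qquad\text{for all }a<m.\]
If $\lambda(t)\ne0$, then $|\lambda(t)|\ge5\delta$ and $|\mu(t)|\ge3\delta$. So $\lambda$ has finite support. For $x\in[\tau]$ put
\[ \widetilde F(x)=\lim_l\widetilde G(x|l)=\sum_{l\ge|\tau|}\lambda(x|l)\,b_{x(l)}.\]
This is the unique point of $C^m$ within $\delta$ of $F(x)$. By \eqref{near} and \eqref{start}, $\widetilde F$ takes values in $W$ and $\widetilde F(x_0)=v_j\ne0$.

\medskip\noindent\textbf{Step 3: a contradiction.}
Since $\widetilde F\ne0$, there is a maximal node $t$ with $\lambda(t)\ne0$. On $[t\cat a]$ the function $\widetilde F$ is constant, with value $\widetilde G(t)+\lambda(t)b_a$. These $m$ values are affinely independent. As $|W|\le m$, they make up all of $W$. They have the same sum of coordinates, and this sum is zero because $0\in W$.

Let $v$ be the mean of $\widetilde F$ with respect to the uniform probability measure on $[\tau]$. Each node $t'$ contributes to $v$ a multiple of $b_0+\dots+b_{m-1}$, so $v$ is a multiple of this vector. The coordinates of $v$ sum to zero, so $v=0$. But $v$ is a convex combination of all the vertices of the simplex $\operatorname{conv}W$ with positive weights, and $0$ is one of the vertices. This is impossible.
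\end{proof}

\begin{corollary}
For $2\le n<m$, the space $C(K_{\cA^{[m]}})$ is not isomorphic to a subspace of $C(K_{\cA^{[n]}})$. No space $C(K_{\cA^{[m]}})$, $m\ge2$, is isomorphic to a subspace of $C(K_T)$ for a tree $T\sub\omega^{<\omega}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{split} with $p=\infty$ and with $r=n$ or $r=1$.
\end{proof}

Two questions are not settled by the results above. The first concerns the gap in Corollary \ref{bm}.

\begin{problem}
What is the exact Banach--Mazur distance between $\JL_p(n^\omega)$ and $\JL_p(m^\omega)$?
\end{problem}

For sets that are not closed the degree is still an obstruction, by Theorem \ref{lower}. It is no longer a complete invariant, since Borel sets give uncountably many isomorphism types when $p=\infty$ (\cite{Ma}, see also \cite{CC}).

\begin{problem}
For Borel sets $X\sub\omega^\omega$, can the spaces $\JL_p(X)$ be classified in terms of the degrees and the descriptive complexity of the closed subsets of $X$?
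\end{problem}

\end{document}
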